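\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Three-coloring sparse random Cayley graphs]{A short proof that sparse random abelian Cayley graphs are 3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tung proved that the Cayley graph of a finite abelian group $Z$ with $\frac1{64}\log|Z|$ random generators is $3$-colorable with high probability. We give a short elementary proof, which also allows $\frac1{10}\log|Z|$ generators. It treats all abelian groups at once and uses no Fourier analysis. One collision probability is estimated, and the coloring then comes from the pigeonhole principle.
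\end{abstract}
\maketitle

\section{Introduction}

Fix a finite abelian group $Z$ of order $N$, and draw $s_1,\dots,s_k$ from $Z$ uniformly and independently. Write $(Z,k)$ for the graph on $Z$ that joins two distinct vertices whenever their difference is $\pm s_i$ for some $i$, and $\chi(Z,k)$ for its chromatic number. We ask how large $k$ may be if three colors are to suffice with high probability. Strengthening a result of Czerwi\'nski \cite{Cz}, Alon \cite{Alon} showed that $k\le 0.99\log_3 N$ is allowed when $N$ is prime. For general abelian groups he obtained $k\le\frac14\log\log N$, and he suggested that a constant multiple of $\log N$ should be allowed in every solvable group. Tung \cite{Tung} proved this for abelian groups, with $k=\frac1{64}\log N$. The order $\log N$ is best possible; see \cite{Alon} and \cite[Section 3]{Tung}. We give a simpler proof of Tung's theorem, in the following slightly stronger form.

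\begin{theorem}\label{thm:main}
Let $Z$ be a finite abelian group of order $N$, and let $1\le k\le\frac1{10}\log N$. Then $\chi(Z,k)\le3$ with probability $1-O((\log N)^{-1/2})$.
\end{theorem}

The theorem follows from two propositions about a single statistic of the generators. For an integer $m\ge2$, let $H_m$ be the group of homomorphisms $Z\to\ZZ_m$, and let $J$ be the set of integers in $[m/3,m/2]$, which is nonempty by \eqref{eq:J} below. Hold $s_1,\dots,s_k$ fixed, choose $f\in H_m$ and $y_1,\dots,y_k\in J$ uniformly and independently, and put
\[
Y=\bigl(f(s_1)+y_1,\dots,f(s_k)+y_k\bigr)\in\ZZ_m^k,
\qquad
Q_m=m^k\sum_{x\in\ZZ_m^k}\PP(Y=x)^2 .
\]
Thus $Q_m$ is a function of the generators. It is $m^k$ times the probability that two independent copies of $Y$ collide. The first proposition is deterministic.

\begin{proposition}[Coloring criterion]\label{prop:color}
For every $m\ge2$ and all $s_1,\dots,s_k\in Z$ we have $Q_m\ge1$. If $Q_m<2$, then the Cayley graph with these generators is $3$-colorable.
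\end{proposition}

The second averages over the generators.

\begin{proposition}[Collision estimate]\label{prop:collision}
Let $1\le k\le\frac1{10}\log N$. There is an integer $m\ge2$, depending only on $Z$, such that $\EE Q_m\le1+O((\log N)^{-1/2})$.
\end{proposition}

The only earlier proof that we know of, in \cite{Tung}, divides groups into two classes. Torsion-sparse groups are handled by heat kernel smoothing and a Fourier estimate for pairs of characters, and torsion-dense groups by a count of correlated pairs of surjections onto a small cyclic group. We need neither the division nor these estimates. The torsion-sparse argument of \cite{Tung} also gives bounds for a growing number of colors, which we do not address.

\subsection{Outline of the proof}

As in \cite{Alon,Tung}, we look for a homomorphism to a cyclic group that sends every generator into the middle third. Tung counts such homomorphisms by the second moment method, which requires the joint distribution of pairs of them. We show instead that $Y$ takes more than half of the values in $\ZZ_m^k$. Every point of $\ZZ_m^k$ is then a difference of two values of $Y$, and the central point yields the homomorphism. This passage from half covering to full covering is standard for lattices; see Rogers \cite[Lemma 4]{Rogers} and Ordentlich, Regev and Weiss \cite[Section 2.3]{ORW}. Proving that a random set is large by an averaged collision count is also classical, as in the work of Erd\H{o}s and R\'enyi \cite{ER} on subset sums.

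The gain is that a collision involves two homomorphisms only through their difference, and its probability depends only on the size $t$ of the image of that difference. Surjections cause no error, and large $t$ cause very little. It remains to choose $m$ so that small proper images are rare. The idea of making $H_m$ much larger than $H_t$ for proper divisors $t$ of $m$ comes from the torsion-dense case of \cite[Section 4]{Tung}. Here $m$ need not be small, and one maximization finds it for every group.

\subsection{Notation and conventions}

Logarithms without a base are natural, and implied constants are absolute. We identify $\ZZ_m$ with $\{0,\dots,m-1\}$ when comparing its elements with real numbers. For $m\ge2$,
\[
|J|=\lfloor m/2\rfloor-\lceil m/3\rceil+1\ge\frac{m-1}2-\frac{m+2}3+1=\frac{m-1}6>0,
\]
and therefore
\begin{equation}\label{eq:J}
m\le6|J|+1\le7|J|.
\end{equation}
We use the standard fact that $Z$ has exactly $N$ characters. Their values are $N$th roots of unity, so $|H_N|=N$. We also let $H_1$ be the trivial group.

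\section{Reduction to the two propositions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m$ from Proposition \ref{prop:collision}. By Proposition \ref{prop:color} and Markov's inequality for the nonnegative variable $Q_m-1$,
\[
\PP\bigl(\chi(Z,k)>3\bigr)\le\PP(Q_m\ge2)\le\EE Q_m-1=O\bigl((\log N)^{-1/2}\bigr).\qedhere
\]
\end{proof}

\section{The coloring criterion}

\begin{proof}[Proof of Proposition \ref{prop:color}]
Let $A\subseteq\ZZ_m^k$ be the set of values of $Y$. By Cauchy--Schwarz,
\[
1=\Bigl(\sum_{x\in A}\PP(Y=x)\Bigr)^2\le\frac{|A|}{m^k}\,Q_m .
\]
In particular $Q_m\ge1$.

Suppose that $Q_m<2$, and put $c=\lfloor m/2\rfloor$. Then $|A|>m^k/2$, so $A$ meets its translate $A+(c,\dots,c)$. Hence there are $f,f'\in H_m$ and $y_i,y_i'\in J$ such that $g=f-f'$ satisfies
\[
g(s_i)\equiv c+y_i'-y_i\pmod m\qquad(1\le i\le k).
\]
Since $y_i$ and $y_i'$ lie in $[m/3,c]$, the integer on the right is at least $y_i'\ge m/3$ and at most $2c-m/3\le2m/3$. So every $g(s_i)$ lies in $[m/3,2m/3]$, and hence so does every $g(-s_i)$.

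Color $z\in Z$ according to which of $[0,m/3)$, $[m/3,2m/3)$ and $[2m/3,m)$ contains $g(z)$. If $z$ and $z'$ receive the same color, then $g(z-z')$ is congruent to an integer of absolute value less than $m/3$. It therefore lies outside $[m/3,2m/3]$, so $z$ and $z'$ are not adjacent.
\end{proof}

\section{The collision estimate}

We begin by choosing $m$.

\begin{lemma}[Choice of modulus]\label{lem:modulus}
If $N\ge2$, there is an integer $m\ge2$ such that, for $g$ uniform in $H_m$ and every divisor $t<m$ of $m$,
\[
\PP\bigl(|g(Z)|=t\bigr)\le N^{-0.29/\sqrt t}.
\]
\end{lemma}

\begin{proof}
Choose $m\in\{1,\dots,N\}$ to maximize $|H_m|\,N^{1/\sqrt m}$. This quantity equals $N$ at $m=1$ and exceeds $N$ at $m=N$, so $m\ge2$. The group $\ZZ_m$ has a unique subgroup of order $t$, which is cyclic, so at most $|H_t|$ members of $H_m$ have an image of size $t$. By maximality and $m\ge2t$,
\[
\frac{|H_t|}{|H_m|}\le N^{1/\sqrt m-1/\sqrt t}\le N^{-(1-1/\sqrt2)/\sqrt t}\le N^{-0.29/\sqrt t}.\qedhere
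\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:collision}]
Take $m$ from Lemma \ref{lem:modulus}. Let $(f,y_1,\dots,y_k)$ and $(f',y_1',\dots,y_k')$ define two independent copies of $Y$. The difference $g=f-f'$ is uniform in $H_m$, and
\[
\EE Q_m=m^k\,\PP\bigl(g(s_i)\equiv y_i'-y_i \ (\mathrm{mod}\ m)\text{ for all }i\bigr),
\]
where now $g$ and all the $s_i,y_i,y_i'$ are random and independent.

Condition on $g$, and write $t=|g(Z)|$ and $d=m/t$. The $k$ congruences are then independent, and each $g(s_i)$ is uniform on the $t$ multiples of $d$ in $\ZZ_m$. So each congruence holds with probability $\frac1t\PP(y_1\equiv y_1'\ (\mathrm{mod}\ d))$. This gives
\begin{equation}\label{eq:sum}
\EE Q_m=\sum_{t\mid m}\PP\bigl(|g(Z)|=t\bigr)\,\rho_t^{\,k},
\qquad\text{where}\quad
\rho_t=d\,\PP\bigl(y_1\equiv y_1'\ (\mathrm{mod}\ d)\bigr).
\end{equation}
Clearly $\rho_m=1$. In general, a residue class modulo $d$ contains at most $|J|/d+1$ points of the interval $J$, so \eqref{eq:J} gives
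\[
\rho_t\le1+\frac d{|J|}\le1+\frac7t .
\]

Put $L=\log N$, so that $k\le L/10$. The probabilities in \eqref{eq:sum} add up to $1$. Hence the terms with $t=m$ or $t>L^{3/2}$ contribute in total at most
\[
\bigl(1+7L^{-3/2}\bigr)^k\le e^{1/\sqrt L}.
\]
There are at most $L^{3/2}$ other terms. For these we use Lemma \ref{lem:modulus} and the inequality $1+x^2\le e^x$ for $x\ge0$, which holds because $(1+x^2)e^{-x}$ has derivative $-(1-x)^2e^{-x}$. Taking $x=\sqrt{7/t}$ and noting that $\sqrt7<2.7$, we find that each of them is at most
\[
\exp\Bigl(\frac{-0.29L+\sqrt7\,k}{\sqrt t}\Bigr)\le\exp\Bigl(-\frac{L}{50\sqrt t}\Bigr)\le e^{-L^{1/4}/50}.
\]
Altogether,
\[
\EE Q_m\le e^{1/\sqrt L}+L^{3/2}e^{-L^{1/4}/50}=1+O(L^{-1/2}).\qedhere
\]
\end{proof}

\begin{remark}
The modulus has to be adapted to the group. If $Z=\ZZ_2^n$ and we take $m=N$, then every $f(s_i)$ lies in $\{0,N/2\}$. So $Y$ has at most $(2|J|)^k$ values, and $Q_N\ge(3-o(1))^k$. The maximization in Lemma \ref{lem:modulus} selects $m=2$ for this group, while it selects $m=N$ when $N$ is prime.
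\end{remark}

\begin{thebibliography}{9}

\bibitem{Alon}
N.~Alon, \emph{The chromatic number of random Cayley graphs}, European J. Combin. \textbf{34} (2013), 1232--1243.

\bibitem{Cz}
S.~Czerwi\'nski, \emph{Random runners are very lonely}, J. Combin. Theory Ser. A \textbf{119} (2012), 1194--1199.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi, \emph{Probabilistic methods in group theory}, J. Analyse Math. \textbf{14} (1965), 127--138.

\bibitem{ORW}
O.~Ordentlich, O.~Regev and B.~Weiss, \emph{New bounds on the density of lattice coverings}, J. Amer. Math. Soc. \textbf{35} (2022), 295--308; arXiv:2006.00340.

\bibitem{Rogers}
C.~A.~Rogers, \emph{Lattice coverings of space}, Mathematika \textbf{6} (1959), 33--39.

\bibitem{Tung}
N.~Tung, \emph{Coloring sparse random Cayley graphs}, arXiv:2606.23762 (2026).

\end{thebibliography}

\end{document}
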